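# The Halpern–Läuchli theorem at uncountable cardinals: exact consistency strength, and failure at weakly compact and measurable cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Halpern–Läuchli theorem for two or more trees of inaccessible height is equiconsistent with a Mahlo cardinal. At a weakly compact or measurable cardinal it has no strength beyond that cardinal. This answers a question of Dobrinen and Hathaway and refutes their conjecture. On the other hand, the theorem fails in $L$ at every inaccessible cardinal, including the weakly compact ones, and it fails in $L[U]$ at the measurable cardinal.

## 1. Introduction

Throughout, $\kappa$ is strongly inaccessible and limit cardinals are uncountable. We use the definitions of [DH1, DH2].

A *regular tree* is a nonempty $T\subseteq\kappa^{<\kappa}$, closed under initial segments, in which each level $T(\alpha)$ has size $<\kappa$, each node has incomparable extensions, and each maximal branch has length $\kappa$. A regular $T'\subseteq T$ is a *strong subtree* with level set $A\in[\kappa]^\kappa$ if each node of $T'(\alpha)$ keeps all its immediate successors when $\alpha\in A$, and exactly one otherwise.

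For $1\le d<\omega$ and $0<\sigma<\kappa$, the principle $\mathrm{HL}(d,\sigma,\kappa)$ says:

> For all regular trees $T_0,\dots,T_{d-1}$ and every $c:\bigcup_{\alpha<\kappa}\prod_iT_i(\alpha)\to\sigma$, there are strong subtrees $T_i'$ with a common level set $A$ such that $c$ is constant on $\bigcup_{\alpha\in A}\prod_iT_i'(\alpha)$.

The $\kappa$-rationals $\mathbb Q_\kappa$ are $2^{<\kappa}$ ordered lexicographically, with the extensions of $x^\frown0$ below $x$ and those of $x^\frown1$ above $x$. This linear order is $\kappa$-saturated.

### Previous results

Shelah [S, §4] generalized Harrington's forcing proof of the classical theorem. He obtained a partition theorem for $2^{<\kappa}$ whenever $\kappa$ remains measurable after many Cohen subsets are added to it. Under such a hypothesis, Džamonja, Larson and Mitchell [DLM] showed that $\mathbb Q_\kappa$ has finite big Ramsey degrees for colorings with fewer than $\kappa$ colors. They left open whether the hypothesis is optimal.

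Dobrinen and Hathaway [DH1] obtained $\mathrm{HL}(d,\sigma,\kappa)$ at a measurable $\kappa$ from a $(\kappa+d)$-strong cardinal. They asked for the consistency strength of the principle, at uncountable cardinals in general and at measurables in particular (Question 1.2). They conjectured that their upper bound is exact at a measurable. Zhang [Z] and Dobrinen–Hathaway [DH2] obtained the principle at a cardinal that is not weakly compact, again from hypotheses above a measurable.

Dobrinen and Shelah [DS] proved the one-tree theorem for $2^{<\kappa}$ in ZFC. They refuted the two-tree theorem, even its square-bracket form, from $\diamondsuit$ on a nonreflecting stationary subset of $\kappa$. In $L$ this covers exactly the inaccessibles that are not weakly compact.

### New results

**Theorem 1.** Assume GCH and let $\kappa$ be Mahlo. In a forcing extension, $\kappa$ is Mahlo and $\mathrm{HL}(d,\sigma,\kappa)$ holds for all $d$ and all $\sigma<\kappa$. If $\kappa$ was weakly compact or measurable, it remains so.

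**Theorem 2.** Suppose that either (i) $V=L$, or (ii) $0^\#$ does not exist and $\kappa$ is not Mahlo. Then there is $c:2^{<\kappa}\times2^{<\kappa}\to\kappa$ such that, for all regular $S,T\subseteq2^{<\kappa}$, each color occurs on $S(\beta)\times T(\beta)$ for all sufficiently large $\beta<\kappa$. In particular, $\mathrm{HL}(d,\sigma,\kappa)$ fails for all $d,\sigma\ge2$. Moreover, $\mathbb Q_\kappa\not\to[\mathbb Q_\kappa]^2_\kappa$.

**Theorem 3.** Suppose $V=L[U]$, where $U$ is a normal measure on $\kappa$. Then $\mathrm{HL}(2,\omega,\kappa)$ and $\mathrm{HL}(3,2,\kappa)$ fail, already for binary trees. Moreover, some coloring $[\mathbb Q_\kappa]^2\to\omega$ takes infinitely many values on every copy of $\mathbb Q_\kappa$.

Thus the hypothesis of [S, §4] and [DLM] cannot be weakened to measurability.

**Corollary 4.** Let $\mathrm{HL}(\kappa)$ denote either $\mathrm{HL}(d,\sigma,\kappa)$ for fixed finite $d,\sigma\ge2$, or the assertion that this holds for all $d$ and all $\sigma<\kappa$. Over ZFC:

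1. An inaccessible $\kappa$ with $\mathrm{HL}(\kappa)$ is equiconsistent with a Mahlo cardinal.
2. A weakly compact $\kappa$ with $\mathrm{HL}(\kappa)$ is equiconsistent with a weakly compact cardinal.
3. A measurable $\kappa$ with $\mathrm{HL}(\kappa)$ is equiconsistent with a measurable cardinal.

*Proof.* For the upper bounds, apply Theorem 1 over $L$ or $L[U]$. The only nontrivial lower bound is in (1). By Theorem 2(ii), either $\kappa$ is Mahlo or $0^\#$ exists. In both cases $L$ has a Mahlo cardinal. ∎

We do not decide the case of two trees and finitely many colors in $L[U]$.

### Sources of the ideas

Theorem 1 uses the key idea of [S, §4]: add many Cohen branches, and use the Erdős–Rado theorem to make the conditions deciding their colors compatible. Shelah needs a measure in the extension to pass from branches back to nodes. We apply the idea at stationarily many $\beta<\kappa$ instead. Branches of length $\beta$ are already nodes, so no measure is needed. Passing to the extension and coloring the branches themselves is an idea used at $\omega$ by Lambie-Hanson and Zucker [LZ].

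The lower bound uses characteristic functions of Skolem hulls, a familiar tool in fine structure. Lemma 3.3 is in the spirit of the scale and oscillation colorings of Todorcevic and Shelah. The main additional point is the uniform comparison of hulls in Lemmas 4.2 and 4.3.

## 2. Proof of Theorem 1

We use the following result.

**Fact** ([DH2, §2]). For inaccessible $\kappa$, $\mathrm{HL}(d,\sigma,\kappa)$ is equivalent to this statement. For all trees and colorings as in its definition, there are $\alpha<\beta<\kappa$, nodes $t_i\in T_i(\alpha)$ and sets $X_i\subseteq T_i(\beta)$ such that every immediate successor of $t_i$ has an extension in $X_i$, and $c$ is constant on $\prod_iX_i$.

**Lemma 2.1.** Let $\beta$ be inaccessible, $\Lambda\ge\beth_\omega(\beta)$, $\sigma<\beta$, and $h:\beta\to\beta\setminus\{0\}$. Then $\mathrm{Add}(\beta,\Lambda)$ forces the following. For every $c:({}^\beta\beta)^d\to\sigma$ there are $\alpha<\beta$, nodes $t_i\in{}^\alpha\beta$, and functions $x_{i,a}\in{}^\beta\beta$ extending $t_i^\frown a$ (for $i<d$ and $a<h(\alpha)$), such that $c$ is constant on $\prod_i\{x_{i,a}:a<h(\alpha)\}$.

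*Proof.* View conditions as partial functions from $\Lambda$ to $\beta^{<\beta}$ of size $<\beta$. Let $\dot g_\nu$ name the $\nu$th generic function, and let $q$ force that $\dot c$ is a coloring as above.

For $u=\{u_0<\dots<u_{d-1}\}\subseteq\Lambda$, choose $p_u\le q$ forcing $\dot c(\dot g_{u_0},\dots,\dot g_{u_{d-1}})=\tau_u$. Arrange that the $p_u(u_i)$ are defined and have equal length. Let $e_u$ be the increasing enumeration of $\operatorname{dom}p_u$.

Color a $2d$-element subset of $\Lambda$ by recording the following data for all its $d$-element subsets $u,v$, identified by position:
$$\tau_u,\qquad\langle p_u(u_i):i<d\rangle,\qquad p_u\circ e_u,\qquad R_{u,v}=\{(\epsilon,\epsilon'):e_u(\epsilon)=e_v(\epsilon')\}.$$
There are at most $\beta$ colors, so Erdős–Rado gives a homogeneous set $H$ of order type $\beta^+$. On $[H]^d$ the first three items are constant, and $R_{u,v}$ depends only on the order pattern of $(u,v)$. Write $t_i=p_u(u_i)$, and let $\alpha$ be the common length of the $t_i$.

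Choose subsets $H_0<\dots<H_{d-1}$ of $H$, each of order type $h(\alpha)$, with a point of $H$ strictly between any two of their points. Given $u,v\in\prod_iH_i$, choose $w_i\in H$ strictly between $u_i$ and $v_i$ if these differ, and put $w_i=u_i$ otherwise. The pairs $(u,v)$, $(u,w)$, $(w,v)$ have the same order pattern. Thus $e_u(\epsilon)=e_v(\epsilon')$ implies
$$e_w(\epsilon')=e_u(\epsilon)=e_v(\epsilon')=e_w(\epsilon),$$
so $\epsilon=\epsilon'$. Hence $p_u$ and $p_v$ agree on their common domain.

The union of the $p_u$ for $u\in\prod_iH_i$ is therefore a condition, with value $t_i$ throughout $H_i$. Extend its value at the $a$th point of $H_i$ to $t_i^\frown a$. The resulting condition lies below $q$ and forces the conclusion. ∎

Let $S$ be the set of non-Mahlo inaccessibles below $\kappa$. It is stationary, because the least inaccessible limit point of any club is not Mahlo. Let $P$ be the Easton-support iteration of length $\kappa$ that forces with $\mathrm{Add}(\beta,\beta^{+\omega+1})$ at each $\beta\in S$, and trivially elsewhere. Let $G$ be generic.

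The standard analysis of such iterations [C] gives the following facts.

- $P$ is $\kappa$-cc, and $\kappa$ remains Mahlo.
- For $\beta\in S$, in $V[G_\beta]$ the cardinal $\beta$ is inaccessible and GCH holds from $\beta$ upward.
- The iteration after stage $\beta$ adds no sequences of ordinals of length less than the next inaccessible.

Let $T_i$ and $c$ be given in $V[G]$. By the chain condition, some $h:\kappa\to\kappa$ in $V$ satisfies $|T_i(\alpha+1)|\le h(\alpha)$ for all $i,\alpha$. Define monotone, length-preserving maps $\Phi_i:\kappa^{<\kappa}\to T_i$ such that the nodes $\Phi_i(t^\frown a)$, for $a<h(\operatorname{lh}t)$, run through all immediate successors of $\Phi_i(t)$. At limit levels take unions.

Choose $\beta\in S$ above $\sigma$ and closed under $h$. The coloring
$$(x_i)_{i<d}\mapsto c\big((\Phi_i(x_i))_{i<d}\big)$$
of $({}^\beta\beta)^d$ belongs to $V[G_{\beta+1}]$. Apply Lemma 2.1 over $V[G_\beta]$. The nodes $\Phi_i(t_i)$ and the sets $\{\Phi_i(x_{i,a}):a<h(\alpha)\}$ are as required in the Fact.

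Suppose $\kappa$ is measurable, and let $j:V\to M$ be a normal ultrapower. Since $\kappa$ is Mahlo in $M$, we have $\kappa\notin j(S)$. Thus $j(P)=P*\dot R$, where $R$ is $\kappa^+$-closed in $M[G]$. The model $M[G]$ is closed under $\kappa$-sequences in $V[G]$, and it contains at most $|j(\kappa^+)|=\kappa^+$ dense subsets of $R$. So we can build an $M[G]$-generic filter for $R$ in $V[G]$. Since $j[G]=G$, the embedding lifts and $\kappa$ remains measurable.

Suppose $\kappa$ is weakly compact. We use the characterization by embeddings between $\kappa$-models, that is, transitive models of ZFC without power set that have size $\kappa$, contain $\kappa$, and are closed under $<\kappa$-sequences. Given a name for a subset of $\kappa$, take a $\kappa$-model $M$ containing it, $V_\kappa$ and $P$. Take $j:M\to N$ with critical point $\kappa$, where $N$ is a $\kappa$-model. Again $j(P)=P*\dot R$ with trivial forcing at $\kappa$. Since $N[G]$ is a $\kappa$-model in $V[G]$, we can build an $N[G]$-generic filter for $R$ in $\kappa$ steps and lift $j$. Thus $\kappa$ remains weakly compact. ∎

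## 3. Colorings from comparison systems

For $X\subseteq2^{<\kappa}$, put $X{\restriction}\xi=\{x{\restriction}\xi:x\in X,\ \operatorname{lh}x\ge\xi\}$. For an infinite cardinal $\xi$, call $X$ *$\xi$-large* if $|X{\restriction}\xi|>\xi$, and *$\xi$-small* otherwise. A union of $\xi$ many $\xi$-small sets is $\xi$-small.

**Lemma 3.1.** Let $X\subseteq2^{<\kappa}$ be a regular tree or a copy of $\mathbb Q_\kappa$. There is a club in $\kappa$ such that $X$ is $\xi$-large for each of its members $\xi$ of cofinality $\omega$. If $X$ is a tree, then $X(\beta)$ is also $\xi$-large for all $\beta\ge\xi$.

*Proof.* For a tree, choose $h(\alpha)<\kappa$ so that each node of $X(\alpha)$ has at least $|\alpha|$ extensions in $X(h(\alpha))$. Let $\xi$ be a limit cardinal of cofinality $\omega$ closed under $h$. Take a cofinal sequence of infinite ordinals $\alpha_n<\xi$ with $\alpha_{n+1}\ge h(\alpha_n)$. Then $|X(\xi)|\ge\prod_n|\alpha_n|>\xi$. Every node extends to all higher levels.

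For a copy of $\mathbb Q_\kappa$, consider open intervals of $X$ with endpoints in $X$. Given one, choose $|\alpha|$ disjoint subintervals, and choose $\beta$ exceeding the lengths of their endpoints. Each subinterval has size $\kappa$, so two of its points lie in one cone with root of length $\beta$. These cones are convex and omit all the endpoints, so they are distinct.

Thus, for some $h(\alpha)<\kappa$, each interval with endpoints in $2^{<\alpha}$ contains $|\alpha|$ intervals lying in disjoint cones, with all endpoints and roots in $2^{<h(\alpha)}$. Now argue as for trees, using saturation to find a point in each decreasing $\omega$-sequence of intervals. ∎

For ordinal-valued functions $f,g$, the *sign* of $(f,g)$ at $\zeta$ is whichever of $<,=,>$ holds between $f(\zeta)$ and $g(\zeta)$. Write $f<_\delta g$ if $f(\zeta)<g(\zeta)$ for all sufficiently large $\zeta<\delta$ in their common domain. Define $=_\delta$ similarly.

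**Definition 3.2.** Let $D\subseteq\kappa$ be an unbounded set of uncountable strong limit cardinals that contains none of its limit points. Put $\Pi_\ell=\prod_{\zeta\in D\cap\ell}\zeta^+$. A *comparison system* on $D$ is a family $\langle f_x:x\in2^{<\kappa}\rangle$ in $\Pi_\kappa$ such that, for every limit point $\delta<\kappa$ of $D$:

- **(S1)** For all $x,y$, the sign of $(f_x,f_y)$ is constant on a final segment of $D\cap\delta$.
- **(S2)** For every $g\in\Pi_\delta$, we have $g<_\delta f_x$ for all $x$ outside a $\delta$-small set.

Call such a $\delta$ *unstable for $X$* if $\operatorname{cf}\delta>\omega$ and, for some $y$, no single final segment witnesses (S1) for all pairs $(x,y)$ with $x\in X$. The system is *stable* if:

- **(S3)** Whenever $|X|\le\aleph_1$, at most $\aleph_1$ ordinals are unstable for $X$.

Fix a comparison system for the rest of this section. Note that $|\Pi_\zeta|<\zeta$ for $\zeta\in D$. Put $\Theta=\beth_\omega$, so that $\Theta\le\min D$.

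A *label* is a tuple $(\ell,r,s,\tau)$ with $\ell\in D$, $r,s\in\Pi_\ell$ and $\tau<\kappa$. Assign to each $\zeta\in D\setminus\{\min D\}$ a label $(\ell_\zeta,r_\zeta,s_\zeta,\tau_\zeta)$ with $\ell_\zeta,\tau_\zeta<\zeta$, using each label unboundedly often. Let $E$ be the club of limit points $\xi<\kappa$ of $D$ such that each label with $\ell,\tau<\xi$ is used cofinally below $\xi$.

Call $\zeta$ a *mark* of $(x,y)$ if
$$f_x{\restriction}\ell_\zeta=r_\zeta,\qquad f_y{\restriction}\ell_\zeta=s_\zeta,\qquad f_x<f_y\text{ on }D\cap[\ell_\zeta,\zeta),\qquad f_x(\zeta)>f_y(\zeta).$$
Let $K(x,y)$ be the set of marks. Two properties follow from the definition.

**(M1)** If $\zeta_0\in D$ and the sign of $(f_x,f_y)$ is constant on $D\cap[\zeta_0,\delta)$, there are no marks in $(\zeta_0,\delta)$. By (S1), $K(x,y)$ therefore has no increasing $\omega$-sequence, and so it is finite.

**(M2)** If $\zeta<\zeta'$ are marks of $(x,y)$, then $\zeta<\ell_{\zeta'}$. Hence $\zeta'$ determines the values $f_x(\zeta)=r_{\zeta'}(\zeta)$ and $f_y(\zeta)=s_{\zeta'}(\zeta)$.

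**Lemma 3.3.** Let $\xi\in E$ have cofinality $\omega$, let $X,Y$ be $\xi$-large, and let $t,m:D\cap\xi\to\xi$. There are $\zeta\in D\cap\xi$ and $\xi$-large sets $X_i\subseteq X$, $Y_j\subseteq Y$, for $i,j<\Theta$, such that:

1. $\tau_\zeta=t(\ell_\zeta)$ and $\zeta>m(\ell_\zeta)$.
2. $\zeta$ is a mark of every pair in every $X_i\times Y_j$.
3. $f_x(\zeta)$ is constant on each $X_i$, with distinct values for distinct $i$. The same holds for the $Y_j$.

*Proof.* Here "large" means $\xi$-large. For $\zeta\in D\cap\xi$, $u\in\Pi_\zeta$ and $\alpha<\zeta^+$, put
$$Z(u,\alpha)=\{z\in Z:f_z{\restriction}\zeta=u,\ f_z(\zeta)=\alpha\}.$$
Say that $Z$ *branches at $\zeta$ with stem $u$* if $Z(u,\alpha)$ is large for $\zeta^+$ many $\alpha$.

Every large $Z$ branches at all sufficiently large $\zeta\in D\cap\xi$. To see this, remove from $Z$ all the small sets $Z(u,\alpha)$. There are at most $\xi$ of them, so the remainder $Z'$ is large. If $Z$ does not branch at $\zeta$, then $\{f_z(\zeta):z\in Z'\}$ has a bound $g(\zeta)<\zeta^+$, because $|\Pi_\zeta|<\zeta$. By (S2), this cannot happen for cofinally many $\zeta$.

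For $r\in\Pi_\ell$, put $X^r=\{x\in X:f_x{\restriction}\ell=r\}$. Let $W$ be the set of labels $w=(\ell,r,s,t(\ell))$ with $\ell<\xi$ and $X^r$ large. Write $\ell(w)$ for the first coordinate of $w$. For each $w\in W$, choose a sequence $\langle\zeta_{w,n}:n<\omega\rangle$ cofinal in $\xi$ and above $m(\ell(w))$, such that each $\zeta_{w,n}$ has label $w$ and $X^r$ branches there, with stem $u_{w,n}$. Define
$$g(\zeta)=\sup\{u_{w,n}(\zeta):w\in W,\ n<\omega,\ \ell(w)\le\zeta<\zeta_{w,n}\}.$$
At most $\zeta$ terms occur in this supremum, so $g\in\Pi_\xi$.

By (S2), there are $\ell\in D\cap\xi$ and $s\in\Pi_\ell$ such that
$$Y'=\{y\in Y:f_y{\restriction}\ell=s\text{ and }g<f_y\text{ on }D\cap[\ell,\xi)\}$$
is large. Choose $r\in\Pi_\ell$ with $X^r$ large, and put $w=(\ell,r,s,t(\ell))$. Choose $n$ so that $Y'$ branches at $\zeta=\zeta_{w,n}$, say with stem $v$.

Take distinct $\beta_j<\zeta^+$, for $j<\Theta$, such that $Y_j=Y'(v,\beta_j)$ is large. Then take distinct $\alpha_i>\sup_j\beta_j$, for $i<\Theta$, such that $X_i=X^r(u_{w,n},\alpha_i)$ is large. For $x\in X_i$ and $y\in Y_j$ we have $f_x\le g<f_y$ on $D\cap[\ell,\zeta)$, and $f_x(\zeta)>f_y(\zeta)$. Thus $\zeta$ is a mark. ∎

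**Lemma 3.4.** Suppose the system is stable. For any nodes $x_i,y_j$ ($i,j<\Theta$), it is impossible to choose pairwise distinct ordinals $\zeta(i,j)\in K(x_i,y_j)$.

*Proof.* Suppose there is such a choice. Color $i<i'<j<j'$ by the order pattern of $\zeta(i,j),\zeta(i',j),\zeta(i,j'),\zeta(i',j')$. By Erdős–Rado, a homogeneous set contains subsets $I<J$, each of order type $\omega_2$. By well-foundedness, $\zeta(i,j)$ is strictly increasing in each variable on $I\times J$.

Suppose first that $\zeta(i',j)<\zeta(i,j')$ whenever $i<i'$ are in $I$ and $j<j'$ are in $J$. Let $I_0$ be the first $\omega_1$ elements of $I$, and put $\delta_j=\sup_{i\in I_0}\zeta(i,j)$. For $j<j'$,
$$\delta_j\le\zeta(\min I,j')<\delta_{j'}.$$
Each $\delta_j$ has cofinality $\omega_1$. By (M1), $y_j$ witnesses that $\delta_j$ is unstable for $\{x_i:i\in I_0\}$. This contradicts (S3).

Otherwise the reverse inequality always holds, and the same argument applies with the two variables exchanged. ∎

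**Proposition 3.5.** If the system is stable, there is $c:2^{<\kappa}\times2^{<\kappa}\to\kappa$ such that $\xi\subseteq c[X\times Y]$ whenever $\xi\in E$ has cofinality $\omega$ and $X,Y$ are $\xi$-large.

*Proof.* Put $c(x,y)=\tau_{\max K(x,y)}$, or $0$ if $K(x,y)$ is empty. Given $\tau<\xi$, apply Lemma 3.3 with $t$ constantly $\tau$. Choose $x_i\in X_i$ and $y_j\in Y_j$.

If $\max K(x_i,y_j)>\zeta$ for all $i,j$, then these maxima are pairwise distinct, by (M2) and Lemma 3.3(3). This contradicts Lemma 3.4. So some pair has largest mark $\zeta$, and its color is $\tau$. ∎

**Proposition 3.6.** For any comparison system, there are $c_1:(2^{<\kappa})^2\to\omega$ and $c_2:(2^{<\kappa})^3\to2$ with the following property. If $\xi\in E$ has cofinality $\omega$ and $X,Y,Z$ are $\xi$-large, then $c_1$ is unbounded on $X\times Y$ and $c_2$ is nonconstant on $X\times Y\times Z$.

*Proof.* Put $c_1(x,y)=|K(x,y)|$. Apply Lemma 3.3 repeatedly, each time to the sets $X_0,Y_0$ just obtained, and with $m$ above the previous marks. This produces pairs with arbitrarily many marks.

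Enumerate $2^{<\kappa}$ without repetition as $\langle b_\tau:\tau<\kappa\rangle$, in order of nondecreasing length. Then $\{b_\tau:\tau<\zeta\}=2^{<\zeta}$ for $\zeta\in D$. Say that $\zeta$ *counts for $z$* if $b_{\tau_\zeta}\subseteq z$ and $\operatorname{lh}b_{\tau_\zeta}\ge\ell_\zeta$. Let $c_2(x,y,z)$ be the parity of the number of marks of $(x,y)$ that count for $z$.

Call $b\in2^{<\xi}$ *heavy* if $Z_b=\{z\in Z:b\subseteq z\}$ is $\xi$-large. Since $|2^{<\xi}|=\xi$, every level below $\xi$ has a heavy node, and each heavy node has two incomparable heavy extensions. If $b$ is heavy, then $Z_b{\restriction}\alpha$ is infinite for all sufficiently large $\alpha<\xi$, since otherwise $|Z_b{\restriction}\xi|\le2^{\aleph_0}<\xi$.

For each $\ell\in D\cap\xi$, choose incomparable heavy nodes $b,b'$ extending a common node of length $\ell$. Let $t(\ell)$ be the index of $b$. Choose $m(\ell)$ so that $Z_b{\restriction}\alpha$ and $Z_{b'}{\restriction}\alpha$ are infinite for $m(\ell)\le\alpha<\xi$.

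Apply Lemma 3.3 and take $(x,y)\in X_0\times Y_0$. Let $b,b'$ be the nodes chosen for $\ell_\zeta$. By (M2), a mark above $\zeta$ can count only for extensions of a single node of length greater than $\zeta$. There are finitely many marks, so we can choose $z\in Z_b$ and $z'\in Z_{b'}$ for which no mark above $\zeta$ counts.

A mark $\zeta'<\zeta$ satisfies $\operatorname{lh}b_{\tau_{\zeta'}}<\zeta'<\ell_\zeta$, so it counts for both of $z,z'$ or for neither. Finally, $\zeta$ counts for $z$ and not for $z'$. Hence $c_2(x,y,z)\ne c_2(x,y,z')$. ∎

## 4. Comparing hulls in $L$

Assume $V=L$ in this section, and put $\chi=\kappa^{++}$. Write $\mathrm{ZF}^-$ for set theory with collection and without power set. Besides condensation, we use Jensen's global square; see [BJW] or [F].

**Global square.** There is a sequence $\langle C_\nu\rangle$, indexed by the singular limit ordinals, with these properties.

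- $C_\nu$ is club in $\nu$ and $\operatorname{otp}C_\nu<\nu$.
- If $\tau<\nu$ is a limit point of $C_\nu$, then $\tau$ is singular and $C_\tau=C_\nu\cap\tau$.
- $C_\nu$ is defined uniformly from the first level of $L$ over which $\nu$ is definably singular. In particular, one formula defines $C_\nu$ from $\nu$, as an element, in every $L_\theta\models\mathrm{ZF}^-$ in which $\nu$ is singular.

A *pointed level* is a pair $a=(L_\gamma,p)$ with $p\in L_\gamma\models\mathrm{ZF}^-$. Let $H_a(\xi)\prec L_\gamma$ consist of the elements definable from $p$ and ordinals below $\xi$. For infinite cardinals $\zeta$ with $\zeta^+\le\gamma$, put
$$f_a(\zeta)=H_a(\zeta+1)\cap\zeta^+.$$
This is an ordinal below $\zeta^+$. If one pointed level embeds elementarily into another by a map fixing all ordinals below a limit cardinal $\delta$, their functions agree below $\delta$.

For $p\in L_\chi$, write $H_p$ and $f_p$ for the objects associated with $(L_\chi,p)$. For a limit cardinal $\delta<\kappa$, let
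$$p^\delta=(L_{\gamma_p(\delta)},\bar p)$$
be the transitive collapse of $(H_p(\delta),p)$. Then $\delta<\gamma_p(\delta)<\delta^+$ and $f_{p^\delta}{\restriction}\delta=f_p{\restriction}\delta$. Every element of $L_{\gamma_p(\delta)}$ is definable there from $\bar p$ and ordinals below $\delta$.

**Lemma 4.1.** Let $\delta<\kappa$ be a limit cardinal, let $p,q\in L_\chi$, and put $\theta=\gamma_q(\delta)$.

1. If $g\in L_\theta$ is a function on a set of infinite cardinals below $\delta$, with $g(\zeta)<\zeta^+$ throughout, then $g<_\delta f_q$.
2. The ordinal $\rho=(\delta^+)^{L_\theta}$ exists and has true cofinality $\omega$.
3. If $\gamma_p(\delta)<\theta$, then $\gamma_p(\delta)<\rho$ and $f_p<_\delta f_q$. If $\gamma_p(\delta)=\theta$, then $f_p=_\delta f_q$.

*Proof.* (1) For some $\zeta_0<\delta$ we have $g\in H_{q^\delta}(\zeta_0)$. For $\zeta\ge\zeta_0$ in its domain, $g(\zeta)\in H_{q^\delta}(\zeta+1)\cap\zeta^+$.

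(2) The image of $\kappa^+$ under the collapse is a cardinal of $L_\theta$ above $\delta$, so $\rho$ exists. For each formula, the ordinals below $\rho$ that it defines from $\bar q$ and ordinals below $\delta$ form a set of size at most $\delta$ in $L_\theta$. These countably many sets are bounded in $\rho$ and cover $\rho$.

(3) In the first case $p^\delta\in L_\theta$. Hence $L_\theta$ contains $f_p{\restriction}\delta$ and a surjection from $\delta$ onto $L_{\gamma_p(\delta)}$. Apply (1). In the second case, $\bar p$ and $\bar q$ are definable from one another in $L_\theta$ using finitely many ordinals below $\delta$. So their hulls eventually coincide. ∎

**Lemma 4.2.** Let $\lambda$ be regular and uncountable, and let $\mu<\kappa$ be a limit cardinal with $\operatorname{cf}\mu>\lambda$. Suppose $p_i\in L_\chi$ and $\langle\gamma_{p_i}(\mu):i<\lambda\rangle$ is strictly increasing. Then there is $\xi<\mu$ such that, for every limit cardinal $\delta\in(\xi,\mu)$ and every $q\in L_\chi$,
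$$(\forall i<\lambda)\ f_{p_i}<_\delta f_q\quad\Longrightarrow\quad\langle f_{p_i}{\restriction}\delta:i<\lambda\rangle\in L_{\gamma_q(\delta)}.$$

*Proof.* Write $a_i=p_i^\mu$, $\gamma_i=\gamma_{p_i}(\mu)$ and $\gamma=\sup_i\gamma_i$. Then $\mu<\gamma<\mu^+$ and $\operatorname{cf}\gamma=\lambda$. For $\mu<\tau<\gamma$, let $F_\tau$ be the $<_L$-least surjection from $\mu$ onto $L_\tau$. By Lemma 4.1(3), it belongs to some $L_{\gamma_i}$.

Put $\nu_0=\gamma$. As long as $\nu_k>\mu$, put $\nu_{k+1}=\operatorname{otp}C_{\nu_k}$. These ordinals strictly decrease and have cofinality $\lambda$, so none equals $\mu$. We therefore reach some $\nu_n<\mu$. For $k<n$, choose a club $A_k\subseteq\nu_k$ of order type $\lambda$, consisting of limit points of $C_{\nu_k}$ above $\mu$.

Since $L_{\gamma_i}=H_{a_i}(\mu)$ and $\operatorname{cf}\mu>\lambda$, we can choose $\xi\in(\nu_n,\mu)$ such that:

- (a) $a_i\in H_{a_j}(\xi)$ whenever $i<j$;
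- (b) every member of $\{\mu\}\cup\bigcup_{k<n}A_k$ belongs to some $H_{a_i}(\xi)$;
- (c) $a_i\in F_\tau[\xi]$ whenever $\tau\in A_0$ and $a_i\in L_\tau$.

Fix $\delta$ and $q$ satisfying the hypothesis of the implication. Put $\theta=\gamma_q(\delta)$ and $\rho=(\delta^+)^{L_\theta}$.

By (a), the hulls $H_{a_i}(\delta)$ increase with $i$. Let $N$ be their union. For each $i$ we have $N\cap L_{\gamma_i}\prec L_{\gamma_i}$, since this set is the increasing union of the elementary submodels $H_{a_j}(\delta)\cap L_{\gamma_i}$ for $j>i$.

Let $\pi$ be the transitive collapse of $N$. It maps each $N\cap L_{\gamma_i}$ onto a level of $L$ satisfying $\mathrm{ZF}^-$, so $\pi[N]=L_{\bar\gamma}$ for some $\bar\gamma$. It fixes the ordinals below $\delta$, so
$$f_{\pi(a_i)}{\restriction}\delta=f_{p_i}{\restriction}\delta.$$
It suffices to prove that $\langle\pi(a_i):i<\lambda\rangle\in L_\theta$.

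*Step 1: $\bar\gamma<\rho$.* By (a), $f_{p_i}(\zeta)<f_{p_j}(\zeta)$ whenever $i<j$ and $\zeta\in[\xi,\mu)$ is a cardinal. By Lemma 4.1(3), the ordinals $\gamma_{p_i}(\delta)$ are therefore strictly increasing and below $\rho$. Their supremum $\alpha$ has cofinality $\lambda$, so $\alpha<\rho$ by Lemma 4.1(2).

Every subset of $\delta$ in $L_{\bar\gamma}$ has the form $z\cap\delta$ with $z\in H_{a_i}(\delta)$ for some $i$. It therefore belongs to the collapse $L_{\gamma_{p_i}(\delta)}$ of that hull. But $L_\rho$ contains a subset of $\delta$ coding a well-order of type $\alpha$, and no $L_{\gamma_{p_i}(\delta)}$ contains such a code. Thus $\bar\gamma<\rho$.

*Step 2: $L_\theta\models\operatorname{cf}\bar\gamma=\lambda$.* Put $\bar\nu_k=\operatorname{otp}(N\cap\nu_k)$, so that $\bar\nu_0=\bar\gamma$ and $\bar\nu_n=\nu_n$. Fix $k<n$. Since $A_k\subseteq N$ is club in $\nu_k$, the set $\pi[A_k]$ is club in $\bar\nu_k$, of order type $\lambda$. Also
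$$\delta\le\pi(\mu)<\bar\nu_k\le\bar\gamma<\rho.$$
So $\bar\nu_k$ is singular in $L_\theta$, and $C_{\bar\nu_k}\in L_\theta$.

Each $\tau\in A_k$ is singular in some $L_{\gamma_i}$. By the definability of the square sequence, $C_\tau\in N$ and $\pi(C_\tau)=C_{\pi(\tau)}$. Since $\lambda>\omega$, for cofinally many $\tau\in A_k$ the ordinal $\pi(\tau)$ is a limit point of $C_{\bar\nu_k}$. For these $\tau$,
$$\operatorname{otp}(C_{\bar\nu_k}\cap\pi(\tau))=\operatorname{otp}C_{\pi(\tau)}=\pi(\operatorname{otp}C_\tau).$$
The ordinals $\operatorname{otp}C_\tau=\operatorname{otp}(C_{\nu_k}\cap\tau)$ are cofinal in $\nu_{k+1}$. Taking suprema gives $\operatorname{otp}C_{\bar\nu_k}=\bar\nu_{k+1}$.

Thus $\bar\gamma$ and $\nu_n$ have the same cofinality in $L_\theta$. This cofinality is $\lambda$, because $L_\delta\subseteq L_\theta$ computes the cofinalities of ordinals below $\delta$ correctly.

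*Step 3: recovering the sequence.* Let $e\in L_\theta$ be an increasing, continuous, cofinal map from $\lambda$ to $\bar\gamma$. Its range meets $\pi[A_0]$ cofinally. By (c), for each $i$ we can choose $\tau_i\in A_0$, $u(i)<\lambda$ and $v(i)<\xi$ with
$$e(u(i))=\pi(\tau_i),\qquad F_{\tau_i}(v(i))=a_i.$$
By elementarity, $\pi(a_i)$ is the value at $v(i)$ of the $<_L$-least surjection from $\pi(\mu)$ onto $L_{e(u(i))}$.

Since $\lambda<\xi<\delta$ and $\delta$ is a limit cardinal, $u,v\in L_\delta$. So the sequence $\langle\pi(a_i):i<\lambda\rangle$ is definable in $L_\theta$ from $e,u,v,\pi(\mu)$. By replacement it belongs to $L_\theta$. ∎

For $P\subseteq L_\chi$, call a limit cardinal $\delta<\kappa$ *$P$-unstable* if $\operatorname{cf}\delta>\omega$ and some $q\in L_\chi$ has this property: there is no final segment of the cardinals below $\delta$ on which each pair $(f_p,f_q)$, for $p\in P$, has constant sign.

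**Lemma 4.3.** If $\aleph_0\le|P|<\kappa$, there are at most $|P|$ many $P$-unstable cardinals.

*Proof.* Otherwise let $\mu<\kappa$ be the supremum of the first $|P|^+$ of them. Prewellorder $P$ by $p\mapsto\gamma_p(\mu)$. We have $\operatorname{cf}\mu=|P|^+$. So, by Lemma 4.1(3), there is $\zeta_1<\mu$ such that this prewellorder agrees with the comparison of the values $f_p(\zeta)$ at every cardinal $\zeta\in[\zeta_1,\mu)$.

Let $\delta\in(\zeta_1,\mu)$ be $P$-unstable, with witness $q_\delta$. Then
$$P_\delta=\{p\in P:f_p<_\delta f_{q_\delta}\}$$
is an initial segment of $P$. If $P\ne P_\delta$, take a minimal $p^*\in P\setminus P_\delta$. Above $\zeta_1$, once the sign of $(f_{p^*},f_{q_\delta})$ has stabilized below $\delta$, so have the signs for all $p\in P\setminus P_\delta$. Instability therefore implies:

$(*)$ There is no final segment below $\delta$ on which $f_{q_\delta}$ exceeds all $f_p$ with $p\in P_\delta$.

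Since $\operatorname{cf}\delta>\omega$, it follows that $P_\delta$ is nonempty and has no countable cofinal subset.

There are at most $|P|$ initial segments, so a single one equals $P_\delta$ for unboundedly many $P$-unstable $\delta<\mu$. Choose a strictly increasing cofinal sequence $\langle p_i:i<\lambda\rangle$ in it, with $\lambda\le|P|$ regular and uncountable. For all sufficiently large such $\delta$, Lemma 4.2 puts the function
$$\zeta\mapsto\sup_{i<\lambda}f_{p_i}(\zeta)\qquad(\lambda\le\zeta<\delta,\ \zeta\text{ a cardinal})$$
in $L_{\gamma_{q_\delta}(\delta)}$. Its value at $\zeta$ is below $\zeta^+$. Lemma 4.1(1) now contradicts $(*)$. ∎

## 5. Proofs of Theorems 2 and 3

It suffices to construct a stable comparison system for Theorem 2, and a comparison system for Theorem 3. The statements about trees then follow from Lemma 3.1 and Propositions 3.5 and 3.6. For the statements about $\mathbb Q_\kappa$, color a pair $x<y$ by $c(x,y)$, respectively $c_1(x,y)$. Every copy of $\mathbb Q_\kappa$ contains two copies $X<Y$, and the same results apply to these.

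### Theorem 2(i): $V=L$

Let $D$ be the set of limit cardinals below $\kappa$ that are not limits of limit cardinals. Use the functions $f_x{\restriction}D$ of Section 4, with parameter $p=x$. Lemma 4.1(3) gives (S1), and Lemma 4.3 gives (S3).

For (S2), let $g\in\Pi_\delta$, and choose $\epsilon<\delta^+$ with $g\in L_\epsilon$. If $\operatorname{lh}x\ge\delta$, then $x{\restriction}\delta\in L_{\gamma_x(\delta)}$. So if $x{\restriction}\delta\notin L_\epsilon$, then $g\in L_{\gamma_x(\delta)}$, and $g<_\delta f_x$ by Lemma 4.1(1). Since $|L_\epsilon|\le\delta$, this proves (S2). ∎

### Theorem 2(ii): no $0^\#$, and $\kappa$ not Mahlo

Jensen's covering lemma [DJ] says that every set $Z\subseteq L$ is contained in a constructible set of size at most $|Z|+\aleph_1$. It implies that $(\xi^+)^L=\xi^+=2^\xi$ for every singular strong limit cardinal $\xi$.

Let $B\subseteq\kappa$ be a club of singular strong limit cardinals, and let $D$ be its set of nonlimit points. Compute $H_p$, $f_p$ and $\gamma_p$ in $L$.

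**Claim.** For every $\beta\in B$ and every sequence $\langle b_\xi:\xi\in B\cap(\beta+1)\rangle$ of ordinals below $\kappa$, there is $p\in L_\kappa$ with $b_\xi\in H_p(\xi)$ for all these $\xi$.

We argue by induction on $\beta$. At the first point and at successor points of $B$, include $b_\beta$ in the parameter.

At a limit point, take a cofinal increasing sequence $\langle\beta_i:i<\operatorname{cf}\beta\rangle$ in $B\cap\beta$ with $\beta_0>\operatorname{cf}\beta+\aleph_1$. Let $p_i$ work up to $\beta_i$. Cover $\{p_i:i<\operatorname{cf}\beta\}$ by some $Z\in L_\kappa$ with $|Z|^L<\beta_0$, and put $p=(p_0,Z,b_\beta)$. For $\xi\le\beta_0$ we have $H_{p_0}(\xi)\subseteq H_p(\xi)$. For $\xi>\beta_0$ we have $Z\subseteq H_p(\xi)$, so $H_{p_i}(\xi)\subseteq H_p(\xi)$ for every $i$. This proves the claim.

For $\xi\in B$, fix an injection $e_\xi:{}^\xi2\to[\xi,\xi^+)$. Given $x\in2^{<\kappa}$, use the claim to choose $p(x)\in L_\kappa$ with
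$$e_\xi(x{\restriction}\xi)\in H_{p(x)}(\xi)\qquad(\xi\in B,\ \xi\le\operatorname{lh}x).$$
This hull also contains a bijection from $\xi$ onto $e_\xi(x{\restriction}\xi)$, and hence all smaller ordinals. Thus $\gamma_{p(x)}(\xi)>e_\xi(x{\restriction}\xi)$. Assign to $x$ the function $f_{p(x)}{\restriction}D$.

Lemma 4.1(3), applied in $L$, gives (S1).

For (S2), let $g\in\Pi_\delta$. The claim gives $q\in L_\kappa$ with $g(\zeta)<f_q(\zeta)$ for all $\zeta\in D\cap\delta$. For all but $\delta$ many restrictions $x{\restriction}\delta$, we have $e_\delta(x{\restriction}\delta)\ge\gamma_q(\delta)$. For such $x$, Lemma 4.1(3) gives $g<_\delta f_q<_\delta f_{p(x)}$.

For (S3), let $|X|\le\aleph_1$, and cover $\{p(x):x\in X\}$ by some $P\in L_\kappa$ of size $\aleph_1$ in $V$. An ordinal unstable for $X$ is a limit cardinal of uncountable cofinality in $L$, and it is $P$-unstable there. By Lemma 4.3 in $L$, the set of these ordinals has size at most $\aleph_1$ in $V$. ∎

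### Theorem 3: $V=L[U]$

GCH holds in $L[U]$. Take $D$ as in the proof of Theorem 2(i). Define $H_p$ and $f_p$ as before, now in the structure $\mathfrak H=(L_{\kappa^{++}}[U],\in,U)$. We show that the functions $f_x{\restriction}D$ form a comparison system.

Fix a limit cardinal $\delta<\kappa$. Let $(N_p,U_p,\bar p)$ be the transitive collapse of $(H_p(\delta),U,p)$. The model $N_p$ has size $\delta$, and its measurable cardinal is at least $\delta$. Let $\mathcal C$ be the club filter on $\delta^{++}$. We use these standard facts about iterated ultrapowers [K].

- $N_p$ is iterable, since it embeds elementarily into $\mathfrak H$.
- Its $\delta^{++}$th iterate is some $L_{\theta_p}[\mathcal C]$, with measure the restriction of $\mathcal C$.
- The iteration map $j_p$ is elementary and fixes the ordinals below $\delta$. The iterate has the same subsets of $\delta$ as $N_p$.
- Every element of the iterate has the form $j_p(h)(\vec\nu)$, where $h\in N_p$ and $\vec\nu$ is a finite increasing sequence of critical points. Łoś's theorem holds for this representation, using the corresponding finite power of $U_p$.

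By elementarity, $f_p{\restriction}\delta$ is computed by the same definition from $L_{\theta_p}[\mathcal C]$ and $j_p(\bar p)$.

If $\theta_p<\theta_q$, then $f_p{\restriction}\delta\in L_{\theta_q}[\mathcal C]$. This function is coded by a subset of $\delta$, so it belongs to $N_q$. As in Lemma 4.1(1), $f_p<_\delta f_q$.

If $\theta_p=\theta_q$, write $j_p(\bar p)=j_q(h)(\vec\nu)$, with $\vec\nu$ of length $n$. The function $h$ is definable in $N_q$ from $\bar q$ and ordinals below some $\zeta_0<\delta$. Let $\zeta\in[\zeta_0,\delta)$ be an infinite cardinal, and let $\epsilon<f_p(\zeta)$. In the common iterate,
$$\epsilon=t(\vec\alpha,j_p(\bar p))$$
for some Skolem term $t$ and ordinals $\vec\alpha\le\zeta$. By Łoś's theorem, $\epsilon$ is the $U_q^n$-almost everywhere value of $t(\vec\alpha,h(\cdot))$ in $N_q$. So $\epsilon$ is definable there from $\bar q$ and ordinals $\le\zeta$, which gives $\epsilon<f_q(\zeta)$. By symmetry, $f_p=_\delta f_q$. This proves (S1).

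For (S2), let $g\in\Pi_\delta$ and take $q=g$. Then $g(\zeta)<f_q(\zeta)$ for all $\zeta\in D\cap\delta$. If $\operatorname{lh}x\ge\delta$, then $x{\restriction}\delta\in N_x$. So $x{\restriction}\delta\notin N_q$ implies $\theta_q<\theta_x$, and hence $g<_\delta f_x$. Since $|N_q|=\delta$, this proves (S2). ∎
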